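\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{The Book Thickness of $k$-Planar Graphs\\ is at Most $k^{1/2+o(1)}\log n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $k$-planar if it has a drawing with at most $k$ crossings on each edge. We prove that every $k$-planar graph with $n$ vertices has a book embedding with $k^{1/2+o(1)}\log n$ pages. The best published bound is $O(k\log n)$, and the exponent $1/2$ cannot be lowered. For outer $k$-planar graphs we remove the factor $\log n$, so their largest book thickness is $k^{1/2+o(1)}$. For drawings on a surface of Euler genus $g\ge1$ we obtain $\sqrt g\,k^{1/2+o(1)}\log^2 n$ pages, where the exponents of both $g$ and $k$ are optimal.
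\end{abstract}

\section{Introduction}

A \emph{book embedding} of a graph consists of a linear order of the vertices, the \emph{spine}, and a partition of the edges into \emph{pages}. No two edges of a page may \emph{cross}, that is, have four distinct ends that alternate along the spine. The smallest possible number of pages is the \emph{book thickness} of the graph. For the complete graph $K_t$ with $t\ge4$ it equals $\lceil t/2\rceil$~\cite{BK79}.

Planar graphs have book thickness at most four~\cite{Yan89}. For graphs that are far from planar, the basic results are two square-root bounds of Malitz: $O(\sqrt m)$ pages suffice for graphs with $m$ edges~\cite{MalE}, and $O(\sqrt g)$ pages for graphs of genus $g$~\cite{MalG}. Complete graphs show that both are tight.

A third measure of non-planarity is the number of crossings per edge. A graph is \emph{$k$-planar} if it can be drawn in the plane with at most $k$ crossings on each edge. It is \emph{$(g,k)$-planar} if it has such a drawing on a surface of Euler genus at most $g$. Bekos, Bruckdorfer, Kaufmann and Raftopoulou~\cite{BBKR} embedded all $1$-planar graphs in $39$ pages and asked about other classes of non-planar graphs. Their constant was later reduced to $16$~\cite{ABK} and to $10$~\cite{Bra}, and the method was extended to drawings whose uncrossed edges form a biconnected skeleton with small faces~\cite{framed}. For general $k$, the best published bound that we know is $O((g+1)k\log n)$, due to Dujmovi\'c and Frati~\cite{DF}. Their proof spends a page on each vertex that a separator has in one layer. This cannot give a bound sublinear in $k$, because the layered treewidth of $(g,k)$-planar graphs can be $\Omega((g+1)k)$~\cite{DEW}.

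We show that a square-root bound also holds for crossings per edge, up to factors of lower order. Throughout, logarithms have base two, $n\ge2$, $k\ge4$, and
\[
 \xi=\sqrt{\log k\cdot\log\log k},\qquad\text{so that}\qquad 2^{O(\xi)}=k^{o(1)}.
\]
All hidden constants are absolute. We prove the following upper bounds on the book thickness.
\begin{enumerate}[(i)]
\item $\sqrt k\,2^{O(\xi)}\log n$ for $k$-planar graphs (Theorem~\ref{thm:main}).
\item $\sqrt k\,2^{O(\xi)}$ for \emph{outer $k$-planar} graphs, whose drawing has all vertices on a circle and all edges inside it (Theorem~\ref{thm:outer}). The previous bound is $O(k)$ and comes from treewidth~\cite{Firman,GH}. We get the same bound for graphs of carving width or cutwidth $k$ (Theorem~\ref{thm:carving}).
\item $\sqrt{gk}\,2^{O(\xi)}\log^2 n$ for $(g,k)$-planar graphs with $g\ge1$ (Theorem~\ref{thm:surface}).
\end{enumerate}

The square roots are necessary. For $t=2\lfloor\sqrt k\rfloor+2$, the convex drawing of $K_t$ has at most $k$ crossings per edge, and $K_t$ needs more than $\sqrt k$ pages. Moreover, a graph with $m>g$ edges has a drawing on a surface of genus $g$ with $O((m/g)\log^2 g)$ crossings per edge~\cite{DEW}. So some $(g,k)$-planar complete graph needs $\Omega(\sqrt{gk}/\log g)$ pages. In particular, the largest book thickness of an $n$-vertex $k$-planar graph is $k^{1/2+o(1)}$ in the whole range $2\sqrt k+2\le n\le 2^{k^{o(1)}}$. We do not remove the dependence on $n$ from (i) and (iii).

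Like Dujmovi\'c and Frati, we decompose the graph recursively along paths, in the manner of Lipton and Tarjan~\cite{LT}, and we reverse every second breadth-first level on the spine. Like Malitz, we gain a square root from random permutations. These two ideas do not combine directly. The parts of the decomposition must stay together, so only siblings may be permuted, and each step of the recursion that splits a given set of edges loses some of the gain. Our main work is a decomposition in which each relevant set of $O(k)$ edges is split in only $o(\log k/\log\log k)$ generations, although a part may meet arbitrarily many such sets. The key is that a separating path joins the boundary of its part as soon as it comes close to it. Control over how close new separators come to old ones is also behind the blocking partitions of Distel et al.~\cite{DHSW}.

\section{Definitions and Random Orders}
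\label{sec:prelim}

In a drawing, edges are simple arcs that pass through no vertex, any common interior point of two edges is a crossing, and no three edges cross at one point. All graphs are finite and simple.

Let $\rho$ be a linear order of the vertices of a graph $G$. We sort edges by their earlier ends, breaking ties by a fixed numbering of the edges. A \emph{chain} is a sequence of edges whose earlier ends strictly increase, and whose later ends either strictly increase or strictly decrease. In this section we construct orders in which prescribed sets of edges contain only short chains.

\subsection{The one-step case}

We begin with a weighted form of the argument of Malitz~\cite{MalE}. Let $F$ be a non-empty linearly ordered set that is partitioned into classes $F_a$, and let $\pi$ be a linear order of the classes. A \emph{staircase} consists of disjoint intervals $J_1<\dots<J_t$ of $F$ and distinct classes $F_{a_1},\dots,F_{a_t}$ that appear in this order, or in the reverse order, in $\pi$. Its \emph{weight} is $\sum_j\sqrt{|F_{a_j}\cap J_j|}$.

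\begin{lemma}\label{lem:stair}
Let $\tau\ge1+\log|F|$ be an integer and let $\pi$ be uniformly random. With probability at least $1-2^{-\tau}$, every staircase has weight at most $14\tau\sqrt{|F|}$.
\end{lemma}

\begin{proof}
Let $f=|F|$ and let $\mu\le f$ be a power of two. Mark every $\mu$-th element of each class. This gives at most $f/\mu$ marks. Put $t=\lceil6\sqrt{f/\mu}\rceil+\tau$. Given $t$ marks from distinct classes, listed in the order of $F$, their classes are monotone in $\pi$ with probability $2/t!$. So the probability that this happens for some $t$ marks is at most
\[
 \frac{2(f/\mu)^t}{(t!)^2}\le 2\Bigl(\frac{e^2f}{\mu t^2}\Bigr)^{t}\le 2\cdot4^{-\tau}.
\]
There are at most $\tau$ values of $\mu$, and $2\tau4^{-\tau}\le2^{-\tau}$. Suppose that it happens for no $\mu$, and consider a staircase.

A set $F_{a_j}\cap J_j$ with at least $\mu$ elements contains a mark. Hence at most $6\sqrt{f/\mu}+\tau$ of these sets have size in $[\mu,2\mu)$. The weight is therefore at most
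\[
 \sum_\mu\sqrt{2\mu}\,\bigl(6\sqrt{f/\mu}+\tau\bigr)\le 9\tau\sqrt f+5\tau\sqrt f.\qedhere
\]
\end{proof}

\subsection{The multi-step case}

A \emph{hierarchy} of $G$ is a rooted tree whose leaves are the vertices of $G$. We write $V(Y)$ for the set of leaves in the subtree of a node $Y$. The \emph{split node} of an edge is the lowest common ancestor of its ends. To \emph{arrange} the hierarchy is to choose an order of the children of every node. This yields a vertex order $\rho$ in which every set $V(Y)$ is an interval.

A \emph{bundle} is a pair $(R,F)$, where $R$ is a node and $F$ is a non-empty set of edges that have exactly one end in $V(R)$. These ends are the \emph{heads} of the bundle. A node is a \emph{fork} of the bundle if at least two of its children have heads in their subtrees. The \emph{depth} of the bundle is the largest number of forks on a path from $R$ down to a leaf. Given $\rho$, we denote by $F^-$ the sorted set of those edges of $F$ whose head is the later end.

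\begin{lemma}\label{lem:arrange}
Consider a family of bundles, each with at most $m$ edges and depth at most $D$, such that every node is a fork of at most $N$ of them. Put $\alpha=14(1+\lceil\log(Nm^2)\rceil)$. Let $Z$ be a node, and suppose it has been decided which vertices precede $V(Z)$ and in which order. Then the subtree of $Z$ can be arranged so that the following holds. For every bundle $(R,F)$ of the family with $R$ in this subtree, and every interval $J$ of $F^-$, each chain in $J$ has at most $\alpha^D\sqrt{|J|}$ edges.
\end{lemma}

\begin{proof}
For a node $Y$ in the subtree of $R$, let $J_Y$ be the set of edges of $J$ with head in $V(Y)$.

We visit the subtree of $Z$ in preorder, from left to right, and order the children of a node $Y$ when we reach it. If $Y$ is a fork of $(R,F)$, then the vertices preceding $V(R)$ are already ordered, so $F^-$ and its intervals are known. For each such bundle and each interval $J$, partition $J_Y$ into classes according to the child of $Y$ that contains the head. There are at most $Nm^2$ non-empty sets $J_Y$. By Lemma~\ref{lem:stair} with $\tau=\alpha/14$ and the union bound, we can order the children so that, in each of these sets, every staircase has weight at most $\alpha\sqrt{|J_Y|}$.

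Now fix a bundle, and let $d(Y)$ be the largest number of its forks on a path from $Y$ down to a leaf. We prove, from the leaves upwards and for all $J$ at once, that a chain in $J_Y$ has at most $\alpha^{d(Y)}\sqrt{|J_Y|}$ edges.

If $Y$ is a leaf, the chain has at most one edge. If $Y$ is neither a leaf nor a fork, all heads in $V(Y)$ belong to one child, and we apply the claim there. Let $Y$ be a fork. The chain breaks into consecutive runs whose heads belong to distinct children $Y_1,\dots,Y_t$, and these children are monotone in the chosen order. Let $J^j\subseteq J$ be the interval of $F^-$ spanned by the $j$-th run. These intervals are disjoint. By induction, the chain has at most
\[
 \alpha^{d(Y)-1}\sum_j\sqrt{|J^j_{Y_j}|}
\]
edges. The sum is the weight of a staircase in $J_Y$, which proves the claim. The lemma is the case $Y=R$.
\end{proof}

\section{An Upper Bound for $k$-Planar Graphs}
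\label{sec:main}

Our main result is the following.

\begin{theorem}\label{thm:main}
Every $k$-planar graph with $n$ vertices has a book embedding with $\sqrt k\,2^{O(\xi)}\log n$ pages.
\end{theorem}

We first assign the vertices to levels. We then build a hierarchy by cutting the sphere recursively into $O(b)$ discs at a time, where
\[
 b=2^{\lceil\xi\rceil}.
\]
The edges that leave a disc through one piece of its boundary at one level form a bundle. We show that these bundles have depth $\log_b k+O(1)$, and we apply Lemma~\ref{lem:arrange}. The last two subsections treat outer $k$-planar graphs and surfaces.

\subsection{Levels}
\label{sec:levels}

Let $G$ be drawn on the sphere with at most $k$ crossings per edge. In a small disc around each vertex $v$, draw $k$ nested \emph{rings}, each of which crosses every edge at $v$ once. Place a new vertex at each crossing, including the crossings with rings, and three further vertices on each ring. Subdivide every resulting arc once. This gives a simple embedded graph, which we extend to a triangulation $H$ by adding vertices and edges inside its faces.

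The vertices of $G$ are called \emph{real}, and the other vertices of $H$ are \emph{dummies}. Put $\lambda=8k$. Each edge $e$ of $G$ has become a path $P_e$ in $H$ of length at most $6k+2<\lambda$, all of whose interior vertices are dummies. A dummy lies on at most two of these paths. Because of the rings, any two real vertices are at distance more than $2k$ in $H$.

Fix a breadth-first search tree $T$ of $H$, rooted at a dummy $r$. The \emph{level} of a vertex $x$ is $\lfloor \operatorname{dist}(r,x)/\lambda\rfloor$, and $L_i$ is the set of real vertices of level $i$. The levels of two vertices at distance at most $\lambda$ differ by at most one.

A path in $H$ is \emph{vertical} if it is part of a path of $T$ that ends at $r$. It is \emph{steep} if it is vertical or has at most $\lambda$ edges. Subpaths of steep paths are steep, and the next lemma is immediate.

\begin{lemma}\label{lem:steep}
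For each $i$, a steep path has at most $3\lambda$ vertices of levels $i-1$, $i$ and $i+1$, and only $O(1)$ of them are real.
\end{lemma}

\subsection{Regions}
\label{sec:regions}

A \emph{region} is an open disc $R$ that is a face of a connected subgraph of $H$ containing $r$. The vertices and edges of $H$ in this open disc are \emph{inner}, and $V(R)$ is the set of inner real vertices. The boundary $\partial R$ is traversed by a closed walk, whose direction we fix. Each \emph{step} of the walk runs along an edge of a triangle of $R$. Between two consecutive steps lies a \emph{corner} of $R$.

Each region $R$ of our hierarchy has $V(R)\ne\emptyset$ and carries two pieces of data:
\begin{itemize}
\item a partition of its boundary walk into at most $s=700b$ steep paths, called \emph{sides};
\item a non-negative \emph{priority} $w_R(v)$ for each $v\in V(R)$, which we define in Section~\ref{sec:bundles}.
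\end{itemize}
The root is the complement of an edge that joins $r$ to another dummy. It has two sides, and all its priorities are zero. We obtain the children of a region $R$ as follows.

\paragraph{Tracks.}
We give each inner vertex $x$ of $R$ a \emph{successor}. If $\operatorname{dist}(x,\partial R)>\lambda$, it is the parent of $x$ in $T$. Otherwise, it is a neighbour of $x$ that is closer to $\partial R$. Since $r$ is not inner, following successors from $x$ gives a path to $\partial R$. We call this path the \emph{track} of $x$, and its last vertex the \emph{contact}. The track of a vertex of $\partial R$ consists of that vertex alone.

The \emph{tip} of a track is its part within distance $\lambda$ of $\partial R$. The tip has at most $\lambda$ edges, and the rest of the track is vertical.

\paragraph{Cutting.}
The edges from inner vertices to their successors form trees that hang from $\partial R$. Removing them from $R$ leaves an open disc without inner vertices. Hence the triangles of $R$, joined across the remaining inner edges, form a tree $T_R^*$ of maximum degree at most three.

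\begin{lemma}\label{lem:split}
Consider a tree of maximum degree at most three with three non-negative weight functions on its nodes. One can delete at most $18b$ edges so that every component with more than one node has at most a fraction $1/(2b)$ of each total weight.
\end{lemma}

\begin{proof}
Root the tree and take one weight function, with total $W$. As long as possible, select a lowest node whose remaining subtree has weight more than $W/(2b)$, and set that subtree aside. Fewer than $2b$ nodes are selected. Delete all edges at the selected nodes, and do the same for the other two functions.
\end{proof}

We assign each vertex of $V(R)$ to an incident triangle, and each side of $R$ to the triangle of its first step. The three weights of a triangle are the number of vertices assigned to it, the sum of their priorities, and the number of sides assigned to it. Apply Lemma~\ref{lem:split} to $T_R^*$, and let $Q$ be the set of edges of $H$ that are dual to the deleted edges. The \emph{cut} $C_R$ is the union of $Q$ and the tracks of the ends of the edges of $Q$.

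Removing these tracks from $R$ leaves a disc, and each edge of $Q$ then splits one disc into two. So $C_R$ divides $R$ into $|Q|+1$ discs, one for each component left of $T_R^*$. The \emph{children} of $R$ are those discs that contain a real vertex, together with the vertices of $V(R)$ on $C_R$. The latter are leaves of the hierarchy.

\begin{lemma}\label{lem:child}
The cut $C_R$ is a union of $O(b)$ steep paths. Every region $R'$ that is a child of $R$ satisfies
\[
 |V(R')|\le\frac{|V(R)|}{2b}\qquad\text{and}\qquad\sum_{v\in V(R')}w_R(v)\le\frac1{2b}\sum_{v\in V(R)}w_R(v),
\]
and its boundary walk can be partitioned into at most $s$ sides.
\end{lemma}

\begin{proof}
Since $R'$ has an inner vertex, it has more than one triangle. It also contains all triangles at its inner vertices. So the two inequalities follow from Lemma~\ref{lem:split}.

Break $C_R$ at the ends of the edges of $Q$, at the first vertices of the tips, at the vertices where tracks merge, and at the contacts. This gives at most $7|Q|$ steep paths, whose interior vertices are inner in $R$ and have degree two in $C_R$. The boundary walk of $R'$ traverses each of them at most twice. Between these traversals it has at most $14|Q|$ stretches of the boundary walk of $R$. These stretches contain the first steps of at most $s/(2b)$ sides of $R$, and we break them there as well. The number of pieces is at most $28\cdot18b+s/(2b)\le s$.
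\end{proof}

By the first inequality, the construction ends, and every region is at distance at most $\log n$ from the root of the hierarchy.

\subsection{Bundles}
\label{sec:bundles}

Let $v\in V(R)$ and let $e$ be an edge of $G$ at $v$. Follow $P_e$ from $v$. Suppose that it meets $\partial R$ and that the first vertex at which it does so is a dummy. Then the path from $v$ to this vertex is a \emph{stub} of $R$, with \emph{head} $v$. The \emph{level} of the stub is the level of $v$. The stub arrives in a corner of $R$. We \emph{attach} it to the step that follows this corner, and to the side containing that step.

At most four stubs end at any dummy. By Lemma~\ref{lem:steep}, at most
\[
 m=12\lambda
\]
stubs of one level are attached to one side.

A level $i$ is \emph{disturbed} in $R$ if one of the tracks that make up $C_R$ has its contact at a level between $i-3$ and $i+3$. There are at most $36b$ such tracks. So the number of stubs of $R$ whose level is disturbed is at most
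\[
 M=7\cdot36b\cdot sm=O(b^2k).
\]
Let $A_R$ be the set of their heads. We can now define the priorities. For a child region $R'$ of $R$ and $v\in V(R')$, put
\[
 w_{R'}(v)=\begin{cases} b\,w_R(v)+1&\text{if }v\in A_R,\\ b\,w_R(v)&\text{otherwise.}\end{cases}
\]
Finally, let $D=2+\lfloor\log_b(2M)\rfloor=\log_b k+O(1)$.

\begin{lemma}\label{lem:die}
If $v\in A_R$, then $v$ lies in no region that is $D$ or more generations below $R$.
\end{lemma}

\begin{proof}
If a region has total priority $W$, then by Lemma~\ref{lem:child} each child region has total priority at most $W/2+M$. So no total exceeds $2M$. In a region $j\ge1$ generations below $R$, the vertex $v$ has priority at least $b^{j-1}$. Hence $j\le D-1$.
\end{proof}

Let $R$ be a region with parent $X$, let $\sigma$ be a side of $R$, and let $i$ be a level. We denote by $F(R,\sigma,i)$ the set of edges of $G$ that have split node $X$ and have a stub in $R$ of level $i$ attached to $\sigma$. Our bundles are the pairs $(R,F(R,\sigma,i))$ for which this set is non-empty. Each has at most $m$ edges. An edge together with one of its ends as head belongs to at most one bundle.

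The next lemma is the reason for the way in which tracks were defined. Without the tips, a track could run close to a side for many levels and split a bundle at each of them.

\begin{lemma}\label{lem:depth}
Every bundle has depth at most $D$, and every node is a fork of at most $DM$ bundles.
\end{lemma}

\begin{proof}
Consider the bundle given by $R$, $\sigma$ and $i$. Let $\gamma$ be the shortest subwalk of $\sigma$ that contains all steps to which its stubs are attached. Let $K$ be the union of $\gamma$ and these stubs. The stubs have fewer than $\lambda$ edges and $\sigma$ is steep, so all vertices of $K$ have levels between $i-2$ and $i+2$.

Say that a region $Y$ \emph{carries} $K$ if $\gamma$ is a subwalk of its boundary walk and the stubs of the bundle are stubs of $Y$ attached to steps of $\gamma$. (Boundary walks inherit their direction from the parent region.) The region $R$ carries $K$.

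Suppose that $Y$ carries $K$ and that level $i$ is not disturbed in $Y$. We claim that $C_Y$ has no vertex in $K$. Every vertex of $K$ is within distance $\lambda$ of $\partial Y$. A track through such a vertex therefore reaches its contact after at most $\lambda$ further edges. That contact would have a level between $i-3$ and $i+3$, which proves the claim.

In particular, $C_Y$ divides no corner at a vertex of $\gamma$. So $\gamma$, together with the corners in which the stubs arrive, belongs to one of the discs into which $Y$ is cut. The stubs avoid $C_Y$ and hence lie in the same disc. This disc is a child of $Y$, and it carries $K$.

Descending from $R$ in this way, we reach a region $R^*$ that carries $K$ and in which level $i$ is disturbed. All heads of the bundle lie in $A_{R^*}$. So there is no fork above $R^*$, and by Lemma~\ref{lem:die} every fork is fewer than $D$ generations below $R^*$. This bounds the depth.

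If a node is a fork of a bundle, then there are at most $D$ candidates for $R^*$. The bundle is determined by any one of its stubs, and this is one of the at most $M$ stubs of $R^*$ whose level is disturbed.
\end{proof}

\subsection{Linear order}

We apply Lemma~\ref{lem:arrange} at the root, with $N=DM$, and obtain a vertex order $\rho$. Here $\alpha=O(\log k)$, so the choice of $b$ gives
\begin{equation}\label{eq:alpha}
 b^2\alpha^D=2^{O\left(\log b+(1+\log k/\log b)\log\log k\right)}=2^{O(\xi)}.
\end{equation}
On the spine we place $L_0,L_1,L_2,\dots$ one after another. We order $L_i$ by $\rho$ if $i$ is even, and by the reverse of $\rho$ if $i$ is odd.

The words \emph{earlier} and \emph{later} always refer to $\rho$. An edge has \emph{type} $(i,\delta)$ if its later end is in $L_i$ and its earlier end is in $L_{i+\delta}$. Here $\delta\in\{-1,0,1\}$.

\begin{lemma}\label{lem:spine}
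The spine has the following properties, whatever the order $\rho$.
\begin{enumerate}[(i)]
\item Let $i\equiv i'\pmod 2$. Two edges of types $(i,\delta)$ and $(i',\delta)$ can cross only if $i=i'$ and the intervals of $\rho$ that they span intersect.
\item Let $E$ be a set of edges of one type, in which all earlier ends precede all later ends. If no chain in $E$ has more than $t$ edges, then $E$ fits on $t$ pages.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $i\ne i'$, the edges occupy disjoint parts of the spine. Suppose that $i=i'$ and that they span disjoint intervals of $\rho$. If $\delta=0$, they again occupy disjoint parts of the spine. If $\delta\ne0$, they are nested, because consecutive levels have opposite directions.

(ii) The earlier ends and the later ends lie in two disjoint intervals of the spine. Write $e\prec e'$ if, in both intervals, the end of $e$ is strictly to the left of the end of $e'$. This is a partial order, and two edges cross exactly when they are comparable. Pairwise comparable edges form a chain in the sense of Section~\ref{sec:prelim}. So the partial order has height at most $t$, and the edges of each height form a page.
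\end{proof}

\subsection{Edge-to-page assignment}

\begin{lemma}\label{lem:node}
For each region $X$, the edges of one type with split node $X$ fit on $p=\sqrt k\,2^{O(\xi)}$ pages.
\end{lemma}

\begin{proof}
Let the type be $(i,\delta)$. By Lemmas~\ref{lem:steep} and~\ref{lem:child}, only $O(b)$ children of $X$ are leaves of levels $i-1$, $i$ or $i+1$. We give each of them a \emph{star page}. Every edge with an end among these leaves goes on the star page of such an end. Edges with a common end do not cross.

Any other edge $e$ has its ends in two different child regions of $X$. Let $R$ be the one with the later end. The path $P_e$ meets $\partial R$, and it does so only at dummies. Hence $e\in F(R,\sigma,i)^-$ for some side $\sigma$ of $R$. There are $O(bs)=O(b^2)$ pairs $(R,\sigma)$. By Lemmas~\ref{lem:arrange} and~\ref{lem:spine}(ii), each pair needs at most $\alpha^D\sqrt m$ pages. The bound follows from~\eqref{eq:alpha}.
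\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Group the edges by $\delta$, by the parity of $i$, and by the distance of the split node from the root. There are at most $6(1+\log n)$ groups. Distinct nodes at the same distance from the root occupy disjoint intervals of $\rho$. By Lemma~\ref{lem:spine}(i), two edges of one group can therefore cross only if they have the same type and the same split node. So each group fits on $p$ pages by Lemma~\ref{lem:node}.
\end{proof}

\subsection{The single-level case}

When there is only one level, pages can be reused further down the hierarchy, and the bound no longer depends on $n$.

\begin{theorem}\label{thm:outer}
Every outer $k$-planar graph has a book embedding with $\sqrt k\,2^{O(\xi)}$ pages.
\end{theorem}

\begin{proof}
Add a vertex outside the circle and join it to all other vertices by uncrossed edges. Construct $H$, and choose $r$ adjacent to the new vertex. All real vertices are then within distance $6k+3<\lambda$ of $r$, so they lie in $L_0$, and the spine order is $\rho$. We declare level $0$ disturbed in every region. The bound $M$ and all lemmas remain valid, and now $A_R$ contains the heads of all stubs of $R$.

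We process the regions from the root downwards. For the edges with split node $X$ we use Lemma~\ref{lem:node}, choosing $p$ pages that contain no edge with exactly one end in $V(X)$. No crossing arises, because an edge that has already been placed and has no end in the interval $V(X)$ cannot cross an edge with both ends in it.

It remains to count the forbidden pages. Let $e=uv$ with $v\in V(X)$ and $u\notin V(X)$. Edges whose split node is one of the $D$ nearest proper ancestors of $X$ use at most $Dp$ pages. Suppose that $e$ is not among them, and let $Z$ be the ancestor $D$ generations above $X$. Then $u\notin V(Z)$, so $P_e$ meets $\partial Z$. By Lemma~\ref{lem:die}, $v$ is not the head of a stub of $Z$. Hence $u$ lies on $\partial Z$.

This means that $u$ is a leaf child of a proper ancestor of $Z$, so $e$ is on the star page of $u$. By Lemma~\ref{lem:steep}, there are $O(s)$ such vertices $u$. Thus $(D+1)p+O(s)$ pages suffice.
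\end{proof}

The same argument works without a drawing. A graph $G$ has \emph{carving width} at most $k$ if its vertices are the leaves of a tree of maximum degree at most three in which each tree edge separates the ends of at most $k$ edges of $G$. Graphs of cutwidth $k$ have carving width at most $2k$. So the next theorem replaces the number of edges in the bound of Malitz~\cite{MalE} by the cutwidth, at the price of the factor $2^{O(\xi)}$.

\begin{theorem}\label{thm:carving}
Every graph of carving width at most $k$ has a book embedding with $\sqrt k\,2^{O(\xi)}$ pages.
\end{theorem}

\begin{proof}
A region $R$ is now a subtree of the given tree, $V(R)$ is the set of vertices of $G$ in it, and its sides are the tree edges that leave it. The root is the whole tree. We apply Lemma~\ref{lem:split} to $R$ itself, with the same three weights as before. The children of $R$ are the components that contain a vertex of $G$, and those that consist of a single node are leaves. Each child region has at most $18b+s/(2b)\le s$ sides.

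At most $sk\le M$ edges of $G$ leave $V(R)$. Let $A_R$ be the set of their ends in $V(R)$, and define priorities as before. Then Lemma~\ref{lem:die} holds. We let the edges that leave $V(R)$ form a single bundle. Its depth is at most $D$, and every node is a fork of at most $D$ bundles. We use the order given by Lemma~\ref{lem:arrange} as the spine, with all vertices in one level.

The edges with a given split node fit on $p'=(18b+1)\alpha^D\sqrt{sk}$ pages: group them by the child that contains the later end, and apply Lemma~\ref{lem:spine}(ii). By Lemma~\ref{lem:die}, an edge with exactly one end in $V(X)$ has one of the $D$ nearest proper ancestors of $X$ as its split node. As in the previous proof, $(D+1)p'$ pages suffice.
\end{proof}

\subsection{Coping with surfaces}

On a surface, we first cut out $O(g)$ discs with few sides each. We then permute them at random, in the spirit of Malitz's bound for genus~\cite{MalG}.

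\begin{theorem}\label{thm:surface}
For $g\ge1$, every $(g,k)$-planar graph with $n$ vertices has a book embedding with $\sqrt{gk}\,2^{O(\xi)}\log^2n$ pages.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, we may assume that the surface has Euler genus exactly $g$. Define $H$, $T$ and the levels as in Section~\ref{sec:levels}.

\emph{The hierarchy.} Join the triangles of $H$ across the edges that are not in $T$. The resulting graph is connected and has maximum degree at most three. By Euler's formula, it has $g$ more edges than a spanning tree. Its $2$-core therefore has at most $2g-2$ nodes of degree three. Delete all edges at these nodes, or one edge of the core if $g=1$. Each remaining component is a tree that is incident with at most three ends of deleted edges.

Let $Q$ be the set of at most $6g$ edges of $H$ dual to the deleted edges. The faces of $T\cup Q$ are $O(g)$ open discs, one for each component. Let $S$ be the union of $Q$ and the paths of $T$ from the ends of these edges to $r$. It arises from $T\cup Q$ by removing pendant edges, so its faces are discs as well.

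The boundary walk of a face of $S$ has at most three steps along $Q$. Otherwise it runs in $T$, and it turns back at most once, namely at $r$. A path in $T$ is a union of two vertical paths. So every face of $S$ is a region with at most $11$ sides.

The root of the hierarchy has two kinds of children: the real vertices on $S$, which are leaves, and the faces of $S$ that contain a real vertex, which we call \emph{top regions}. In each top region we start with priorities zero and proceed as in Sections~\ref{sec:regions} and~\ref{sec:bundles}. Those sections only use that regions are discs. Top regions have bundles too, at most $11$ per level.

\emph{The order.} Among the children of the root, we put the leaves first and the top regions second, each in an independent uniformly random order. We then arrange the top regions from left to right by Lemma~\ref{lem:arrange}, using a fixed rule that depends only on the ordered set of preceding vertices. The spine is obtained from $\rho$ as before. The proof of Theorem~\ref{thm:main} places all edges whose split node is not the root on $O(p\log n)$ pages.

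\emph{The edges split at the root.} Divide the sequence of children of the root into its leaves and its top regions, and then halve both parts recursively. There are fewer than $n$ divisions, made in $O(\log n)$ rounds. Each division turns an interval into a left part $A$ and a right part $B$. Every remaining edge goes from $A$ to $B$ for exactly one division.

Fix a division and a level $i$, and let $E$ be the set of edges from $A$ to $B$ whose later end is in $L_i$. Condition on the sequence of children before $B$ and on the set of children in $B$. Then $E$ and its sorted order are fixed, while the order of the children in $B$ is uniformly random. We bound the chains in $E$ by Lemma~\ref{lem:stair} with $\tau=2+\lceil2\log n\rceil$. There are three kinds of edges.

\begin{enumerate}[C.1:]
\item \emph{$B$ consists of leaves.} Then so does $A$. By Lemma~\ref{lem:steep}, only $O(gk)$ edges of $E$ have a dummy on $S$. Each other edge runs inside a face of $S$ and joins two of the $O(1)$ real vertices of levels $i-1$, $i$ and $i+1$ on its boundary. Thus $|E|=O(gk)$. Partition $E$ by later ends. A chain gives a staircase whose weight is its length, so it has $O(\tau\sqrt{gk})$ edges.

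\item \emph{$B$ consists of top regions, and the edge is in a bundle of the region containing its later end.} Let $F$ be the set of these edges, partitioned into classes $F_R$ according to that region. We have $|F|=O(gk)$. A chain in $F$ breaks into runs in distinct regions. If the run in $R$ spans the interval $J$ of $F$, then it has at most $11\alpha^D\sqrt{|F_R\cap J|}$ edges, by Lemma~\ref{lem:arrange} applied to each bundle of $R$ at level $i$. The runs form a staircase, so the chain has $O(\tau\alpha^D\sqrt{gk})$ edges.

\item \emph{$B$ consists of top regions, and the edge is in no such bundle.} Then its earlier end $u$ lies on the boundary of the region $R$ containing its later end. Each $R$ admits $O(1)$ vertices $u$, so there are $O(g)$ pairs $(u,R)$. Sort the pairs by $u$ and partition them by $R$. A chain has $O(1)$ edges per region, and choosing one from each region gives a staircase of pairs. So the chain has $O(\tau\sqrt g)$ edges.
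\end{enumerate}

At most $n$ levels contain real vertices, so we have used Lemma~\ref{lem:stair} fewer than $2n^2$ times. With probability at least $1/2$, all its conclusions hold. Fix such an outcome. By Lemma~\ref{lem:spine}(ii), the edges of one type and one division fit on $O(\tau\alpha^D\sqrt{gk})$ pages. The divisions of one round concern disjoint intervals of $\rho$. By Lemma~\ref{lem:spine}(i), six sets of that many pages therefore serve a whole round. The edges split at the root thus need $O(\alpha^D\sqrt{gk}\log^2n)$ pages, and~\eqref{eq:alpha} completes the proof.
\end{proof}

\section{Conclusions and Open Problems}

We have reduced the bound of Dujmovi\'c and Frati from linear in $k$ and $g$ to the optimal exponent $1/2$ in both, up to logarithmic factors in $n$. For outer $k$-planar graphs the exponent is determined with no restriction on $n$.

The main question left open is whether $k^{1/2+o(1)}$ pages suffice for all $k$-planar graphs. By Theorem~\ref{thm:main}, a $k$-planar graph that needs $k^{1/2+\varepsilon}$ pages has at least $2^{k^{\varepsilon-o(1)}}$ vertices. The obstacle in our proof is that edges between consecutive levels can cross even when their split nodes are many generations apart. We also do not know whether the factor $2^{O(\xi)}$ can be replaced by a constant, even for outer $k$-planar graphs or for graphs of cutwidth~$k$.

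\begin{thebibliography}{99}\small

\bibitem{ABK} M.~J. Alam, F.~J. Brandenburg and S.~G. Kobourov. On the book thickness of 1-planar graphs. arXiv:1510.05891.

\bibitem{BBKR} M.~A. Bekos, T.~Bruckdorfer, M.~Kaufmann and C.~N. Raftopoulou. The book thickness of 1-planar graphs is constant. arXiv:1503.04990.

\bibitem{framed} M.~A. Bekos, G.~Da Lozzo, S.~M. Griesbach, M.~Gronemann, F.~Montecchiani and C.~Raftopoulou. Book embeddings of $k$-framed graphs and $k$-map graphs. \emph{Discrete Math.} 347:113690, 2024.

\bibitem{BK79} F.~Bernhart and P.~C. Kainen. The book thickness of a graph. \emph{J. Combin. Theory Ser. B} 27:320--331, 1979.

\bibitem{Bra} F.~J. Brandenburg. Embedding 1-planar graphs in ten pages. arXiv:2312.15786.

\bibitem{DHSW} M.~Distel, R.~Hickingbotham, M.~T. Seweryn and D.~R. Wood. Powers of planar graphs, product structure, and blocking partitions. \emph{Innovations in Graph Theory} 1, 2024.

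\bibitem{DEW} V.~Dujmovi\'c, D.~Eppstein and D.~R. Wood. Structure of graphs with locally restricted crossings. \emph{SIAM J. Discrete Math.} 31:805--824, 2017.

\bibitem{DF} V.~Dujmovi\'c and F.~Frati. Stack and queue layouts via layered separators. \emph{J. Graph Algorithms Appl.} 22:89--99, 2018.

\bibitem{Firman} O.~Firman, G.~Gutowski, M.~Kryven, Y.~Okada and A.~Wolff. Bounding the treewidth of outer $k$-planar graphs via triangulations. In \emph{Proc. Graph Drawing}, 2024.

\bibitem{GH} J.~L. Ganley and L.~S. Heath. The pagenumber of $k$-trees is $O(k)$. \emph{Discrete Appl. Math.} 109:215--221, 2001.

\bibitem{LT} R.~J. Lipton and R.~E. Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.} 36:177--189, 1979.

\bibitem{MalE} S.~M. Malitz. Graphs with $E$ edges have pagenumber $O(\sqrt E)$. \emph{J. Algorithms} 17:71--84, 1994.

\bibitem{MalG} S.~M. Malitz. Genus $g$ graphs have pagenumber $O(\sqrt g)$. \emph{J. Algorithms} 17:85--109, 1994.

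\bibitem{Yan89} M.~Yannakakis. Embedding planar graphs in four pages. \emph{J. Comput. System Sci.} 38:36--67, 1989.

\end{thebibliography}

\end{document}
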